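\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newproof{proof}{Proof}

\def\sfE{\mathsf{E}}
\def\sfP{\mathsf{P}}
\def\sfQ{\mathsf{Q}}
\def\Var{\mathsf{Var}}
\def\KL{\mathsf{KL}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\vfi{\varphi}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calM{\mathcal{M}}

\begin{document}
\begin{frontmatter}
\title{Sharp Criteria for the Gaussian Scaling Limit\\ of Semiflexible Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the functional central limit theorem for a clamped semiflexible polymer whose step law depends on its length. For arbitrary lattice laws we use neither aperiodicity nor a local limit theorem. We allow boundary conditions far beyond the diffusive scale, and we show that for typical boundary conditions the theorem is equivalent to Lindeberg's condition, under an optimal growth bound on the variance.

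For monotone potentials and diffusive boundary conditions the exact criterion is a condition on one negative moment. For convex potentials it says that the variance of the total bending exceeds $\log N+\log\log N$ by a diverging amount.
\end{abstract}
\end{frontmatter}

\section{Introduction and results}

We determine when a semiflexible polymer clamped at both ends has a Gaussian scaling limit. The model is due to Hryniv and Velenik \cite{HV}. Its distinctive feature is that the law of the discrete curvature depends on the number $N$ of monomers. Their main result, \cite[Theorem~2.1]{HV}, is a functional CLT for boundary conditions of the same order as the free fluctuations. It is deduced from a local limit theorem, which needs an expansion of the characteristic function and an aperiodicity bound, both uniform in $N$. Neither follows from the variance condition in the statement, and some further hypothesis is really needed (Remark~\ref{rem:convex}).

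We prove three necessary and sufficient criteria. Each gives convergence of the gradient as well as of the profile. 1)~Theorem~\ref{thm:main} treats arbitrary lattice laws, and boundary conditions which enter only through the logarithm of their probability. In an optimal range of this quantity, the only obstruction to the Gaussian limit is a macroscopic contribution of the large steps. 2)~Theorem~\ref{thm:typical} shows that Lindeberg's condition alone is necessary and sufficient for typical boundary conditions, provided that the variance grows at most polynomially. This growth bound is optimal. 3)~Theorem~\ref{thm:monotone} gives, under the same bound, an explicit criterion for all diffusive boundary conditions when the energy increases with the curvature.

\subsection{The model}

A configuration is a sequence of integers $\vfi_0=0,\vfi_1,\dots,\vfi_{N+1}$, with energy
\[
\eps\sum_{j=1}^N\Phi(\eps^{-1}\Delta\vfi_j),\qquad
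\Delta\vfi_j=\vfi_{j+1}-2\vfi_j+\vfi_{j-1},\qquad \eps=1/N .
\]
If only $\vfi_0$ and $\vfi_1$ are fixed, the \emph{steps} $\zeta_j=\Delta\vfi_j$ are i.i.d.\ with law $\mu(k)\propto\exp\{-\eps\Phi(k/\eps)\}$. More generally, we let $\mu=\mu_N$ be any law on a coset of $\mathbb Z$ with mean zero and variance $\sigma^2\in(0,\infty)$. We write $\sfP$ for the product measure and put $B=B_N=\sigma\sqrt N$. The clamped polymer is obtained by conditioning on $\vfi_N$ and $\vfi_{N+1}$. The variables $\eta_j$ of \cite{HV} are $\zeta_j/\eps$.

Apart from \cite{HV}, the closest works concern a fixed step law. Dobrushin and Hryniv \cite{DH} prove the functional CLT under Cram\'er's condition for large deviations of the area; there the limit is different, and we do not treat that regime. Caravenna and Deuschel \cite{CD} consider continuous heights. Local limit theorems for integrated lattice walks are proved in \cite{ADL,LW}, and invariance principles under a positivity constraint in \cite{BDW}. General conditional CLTs have been obtained by Fourier methods \cite{Ho,Ja,GV} and by Stein's method \cite{DT}.

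Our main tool is an inequality for the Laplace transform of the clamped polymer, valid for every discrete law (Proposition~\ref{prop:laplace}). Its proof combines an exchange of four steps with the superadditivity of relative entropy, used as in Csisz\'ar's work on conditioning \cite{Cs}, and with a stability argument of the kind found in \cite{Hy,BLR}.

\section{Scaling properties of clamped polymers}\label{sec:scaling}

\subsection{Reduction to a conditioned random walk}

Put $S_k=\zeta_1+\dots+\zeta_k$ and
\[
e_j=(1,j),\qquad Z_I=\sum_{j\in I}\zeta_je_j,\qquad Z_n=Z_{\{1,\dots,n\}} .
\]
Since $\vfi_{k+1}=(k+1)\vfi_1+S_1+\dots+S_k$, the clamped polymer has law $\sfP_z=\sfP(\,\cdot\mid Z_N=z)$. We only consider boundary conditions $z$ of positive probability. For $z=(x,y)$ let $\bar z=(x/B,y/(NB))$. A sequence $(z_N)$ is \emph{diffusive} if $(\bar z_N)$ is bounded.

For $V\subseteq\{1,\dots,N\}$, let $\Pi_V$ be the orthogonal projection of $\mathbb R^V$ onto the affine sequences $j\mapsto\alpha+\beta j$. Note that $\Pi_V\zeta$ is determined by $V$ and $Z_V$. Define, with linear interpolation,
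\[
R^V_N(k/N)=\frac1B\sum_{j\in V,\ j\le k}(\zeta-\Pi_V\zeta)_j .
\]
We omit $V$ when $V=\{1,\dots,N\}$. Thus $R_N$ is the rescaled gradient minus the parabola imposed by the boundary condition. Let $R$ be a Brownian bridge conditioned on $\int_0^1R=0$. We study the property
\begin{equation}\tag{G}\label{G}
\text{under $\sfP_{z_N}$, $R_N$ converges in law to $R$ in $\mathbf C[0,1]$.}
\end{equation}
Suppose that the boundary conditions impose $S_N/B\to a$ and $(S_1+\dots+S_N)/(NB)\to b$, and put $m(t)=t^2(t-1)a+t^2(3-2t)b$. Then \eqref{G} says that the gradient $S_{Nt}/B$ converges to $m'(t)+R(t)$. By integration the rescaled profile converges to $m(t)+\int_0^tR$, which is the conclusion of \cite[Theorem~2.1]{HV}.

We shall refer to Lindeberg's condition and to polynomial growth:
\begin{gather}
\sfE\bigl(\zeta^2;|\zeta|>\delta B\bigr)=o(\sigma^2)\quad\text{for every }\delta>0,\tag{L}\label{L}\\
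B_N\le N^{O(1)} .\tag{P}\label{P}
\end{gather}
Positive constants $c,C$ may depend on the exponent in \eqref{P} and on fixed test functions. All arguments apply when the length runs through any sequence tending to infinity, and hence to sub-arrays of the steps.

\subsection{Functional CLT}

\begin{theorem}\label{thm:main}
Let $(z_N)$ be any boundary conditions and put $h_N=1-\log\sfP(Z_N=z_N)$. Suppose that the numbers $M=M_N$ satisfy
\begin{equation}\label{eq:hyp}
Mh_N=o(B),\qquad \sfE\bigl(\zeta^2;|\zeta|>M\bigr)=o(\sigma^2).
\end{equation}
Let $V=\{j:|\zeta_j|\le M\}$, and let $\calG$ be generated by the positions and values of the other steps. The following hold under $\sfP_{z_N}$.
\begin{enumerate}
\item The process $\hat R_N=R_N-R_N^V$ is $\calG$-measurable, and the conditional law of $R_N^V$ given $\calG$ converges weakly, in probability, to that of $R$.
\item Property \eqref{G} holds if and only if $\|\hat R_N\|_\infty\to0$ in probability. In particular, it holds if $B^{-1}\sum_{j\notin V}|\zeta_j|\to0$ in probability.
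\end{enumerate}
\end{theorem}

We say that \eqref{G} holds for \emph{typical} boundary conditions if there are sets $\mathcal Z_N$ with $\sfP(Z_N\in\mathcal Z_N)\to1$ such that \eqref{G} holds whenever $z_N\in\mathcal Z_N$.

\begin{theorem}\label{thm:typical}
Assume \eqref{P}. Then \eqref{G} holds for typical boundary conditions if and only if \eqref{L} holds.
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item If $|\zeta|\le M_N$, then \eqref{G} holds under the single condition $M_Nh_N=o(B_N)$. For a fixed law with finite variance, \eqref{eq:hyp} can be met whenever $h_N=o(\sqrt N)$. In comparison, diffusive boundary conditions for such a law have $h_N=O(\log N)$.
\item Both theorems are sharp. In \eqref{eq:hyp} one cannot replace $o(B)$ by $\delta B$ for any $\delta>0$, even for a fixed bounded law. One cannot replace \eqref{P} by any superpolynomial bound. See \ref{sec:sharp}.
\end{enumerate}
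\end{remark}

We first prove the inequality behind both theorems, and then take them in turn.

\subsection{The Laplace transform}

\begin{proposition}\label{prop:laplace}
There are universal constants $C,n_0$ with the following property. Let $V$ be a subset of an interval of $n\ge n_0$ integers, with $|V|\ge0.99\,n$. Let $\zeta_j$, $j\in V$, be i.i.d.\ with any discrete law $\mu$, and let $\sfP(Z_V=z)=e^{-h}>0$. Let $\psi$ satisfy $|\psi|\le M$, $\sfE\psi(\zeta)=0$ and $\sfE\psi(\zeta)^2=s^2$. If $f\in\mathbb R^V$, $\Pi_Vf=0$ and $M\|f\|_\infty\le1$, then
\[
\Bigl|\log\sfE\Bigl(e^{\sum_jf_j\psi(\zeta_j)}\Bigm|Z_V=z\Bigr)-\frac{s^2}2\|f\|_2^2\Bigr|
\le CM\|f\|_\infty\bigl(h+s^2\|f\|_2^2\bigr).
\]
\end{proposition}

A \emph{quadruple} consists of distinct sites $j_1,\dots,j_4\in V$ with $j_1+j_4=j_2+j_3$. We need the following lemma, whose proof is postponed.

\begin{lemma}\label{lem:affine}
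Let $V$ be as above, $g\in\mathbb R^V$ and $\delta\in[0,\infty)^V$. If $|g_{j_1}-g_{j_2}-g_{j_3}+g_{j_4}|\le\sum_i\delta_{j_i}$ for every quadruple, then $\sum_j|g_j-\ell_j|\le C\sum_j\delta_j$ for some affine $\ell$.
\end{lemma}

\begin{proof}[of Proposition~\ref{prop:laplace}]
\emph{Entropy bounds.} Let $\mu_j\propto e^{f_j\psi}\mu$, so that $e^{-2}\le\mu_j/\mu\le e^2$. Put
\[
\tilde\sfP=\bigotimes_{j\in V}\mu_j,\qquad \sfQ=\tilde\sfP(\,\cdot\mid Z_V=z),\qquad H=-\log\tilde\sfP(Z_V=z).
\]
By the Cauchy--Schwarz inequality, $e^{-2h}\le e^{-H}\prod_j\sfE e^{f_j\psi}\,\sfE e^{-f_j\psi}$. Hence
\begin{equation}\label{eq:H}
H\le2h+2s^2\|f\|_2^2 .
\end{equation}
Write $\KL$ for relative entropy. For $j\in V$ and $I\subseteq V$ let
\[
\kappa(j,I)=\sfE_\sfQ\,\KL\bigl(\sfQ(\zeta_j\in\cdot\mid Z_I)\,\big\|\,\mu_j\bigr),
\]
and let $\nu_I$ be the law of $Z_I$ under $\tilde\sfP$. Since $\sfQ(Z_I=w)=e^H\nu_I(w)\nu_{V\setminus I}(z-w)$, we have $\sfE_\sfQ[1/\nu_I(Z_I)]\le e^H$. Superadditivity of entropy relative to a product measure and Jensen's inequality give
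\[
\sum_j\kappa(j,I)\le\sfE_\sfQ\,\KL\bigl(\sfQ(\,\cdot\mid Z_I)\,\big\|\,\tilde\sfP\bigr)
=\sfE_\sfQ\log\frac1{\nu_I(Z_I)\,\nu_{V\setminus I}(Z_{V\setminus I})}\le2H .
\]
Let $\delta_j$ be the average of $\kappa(j,I)$ over a random set $I$ containing each site independently with probability $1/4$. Then
\begin{equation}\label{eq:budget}
\sum_j\delta_j\le2H .
\end{equation}
We use entropies through the inequality $r\log r-r+1\ge c\,\omega(r-1)$, where $\omega(x)=\min(|x|,x^2)$.

\smallskip\noindent
\emph{Exchange of four steps.} For $a$ in the support of $\mu$, let $u_j(a)=\sfQ(\zeta_j=a)/\mu_j(a)$. Fix a quadruple and put $U=u_{j_1}-u_{j_2}-u_{j_3}+u_{j_4}$. We claim that
\begin{equation}\label{eq:exchange}
\sum_{a,b}\mu(a)\mu(b)\,|U(a)-U(b)|\le C\sum_i\delta_{j_i}.
\end{equation}
Partition the remaining sites into $I_1,\dots,I_4$. Write $\nu_i=\nu_{I_i}$, $Y_i=Z_{I_i\cup\{j_i\}}$, and let $\bar\nu_i$ be the law of $Y_i$ under $\tilde\sfP$. Since $Z_V=\sum_iY_i$, the function
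\[
r_i(a)=\nu_i(Y_i-ae_{j_i})/\bar\nu_i(Y_i)
\]
is the density of $\sfQ(\zeta_{j_i}\in\cdot\mid Y_i)$ with respect to $\mu_{j_i}$. In particular $\sfE_\sfQ r_i(a)=u_{j_i}(a)$. Call a pair $(w,a)$ \emph{$i$-bad} if $\nu_i(w)>2\bar\nu_i(w+ae_{j_i})$. Define
\[
d_i(a,b)=r_i(a)\,\one\bigl\{(Y_i-ae_{j_i},a)\text{ or }(Y_i-ae_{j_i},b)\text{ is $i$-bad}\bigr\}
\]
and $\rho_i(a,b)=r_i(a)-d_i(a,b)\in[0,2]$. The denominators $\bar\nu_i$ cancel against the law of $(Y_1,\dots,Y_4)$, so
\[
\Gamma(a,b):=\sfE_\sfQ\bigl[\rho_1(a,b)\rho_2(b,a)\rho_3(b,a)\rho_4(a,b)\bigr]
=e^H\sum_{w_1,\dots,w_4}\prod_i\nu_i(w_i).
\]
Because $e_{j_1}+e_{j_4}=e_{j_2}+e_{j_3}$, the sum runs over those $w_i$ with $\sum_iw_i=z-(a+b)(e_{j_1}+e_{j_4})$ for which neither $(w_i,a)$ nor $(w_i,b)$ is $i$-bad. Therefore $\Gamma(a,b)=\Gamma(b,a)$.

As $|\rho_i-1|\le1$, expanding the product gives
\begin{equation}\label{eq:expand}
\Bigl|\prod_i\rho_i-1-\sum_i(r_i-1)\Bigr|\le C\sum_i\bigl(\omega(r_i-1)+d_i\bigr).
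\end{equation}
We integrate the $i$-th error against $\sfQ$ and $\mu_j(a)\mu_j(b)$, where $j=j_i$. The term $\omega(r_i-1)$ gives at most $C\kappa(j,I_i\cup\{j\})$. The term $d_i$ gives at most $\beta+\beta'$, where
\[
\beta=\sfQ\bigl((Z_{I_i},\zeta_j)\text{ is $i$-bad}\bigr),\qquad
\beta'=\sum_b\mu_j(b)\,\sfQ\bigl((Z_{I_i},b)\text{ is $i$-bad}\bigr).
\]
Here $\beta=\sfE_\sfQ\sum_a\mu_j(a)r_i(a)\one\{r_i(a)>2\}\le C\kappa(j,I_i\cup\{j\})$. Let $r'$ be the density of $\sfQ(\zeta_j\in\cdot\mid Z_{I_i})$ with respect to $\mu_j$. Since $1\le2r'+4\omega(r'-1)$, we get $\beta'\le2\beta+C\kappa(j,I_i)$.

Applying \eqref{eq:expand} to both $\Gamma(a,b)$ and $\Gamma(b,a)$ now bounds the left side of \eqref{eq:exchange} by
\[
C\sum_i\bigl(\kappa(j_i,I_i)+\kappa(j_i,I_i\cup\{j_i\})\bigr).
\]
Average this over a uniformly random partition. Each of $I_i$ and $I_i\cup\{j_i\}$ has the law of the random set $I$ conditioned on its intersection with the quadruple, an event of probability at least $4^{-4}$. This proves \eqref{eq:exchange}.

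\smallskip\noindent
\emph{Conclusion.} Put $g_j=\sum_a\mu(a)\psi(a)u_j(a)$. Since $\psi$ is centred, \eqref{eq:exchange} gives the hypothesis of Lemma~\ref{lem:affine} with $CM\delta_j$ in place of $\delta_j$. By \eqref{eq:budget} and $\Pi_Vf=0$,
\[
\Bigl|\sum_jf_jg_j\Bigr|\le CM\|f\|_\infty H .
\]
Let $y_j=\mu_j/\mu-1=f_j\psi+O\bigl(f_j^2(\psi^2+s^2)\bigr)$. Then $|y_j|\le e^2$, $\sfE_\mu y_j^2\le Cs^2f_j^2$, and
\[
\sfE_\sfQ\psi(\zeta_j)=g_j+\sfE_\mu[\psi y_j]+\sfE_\mu[\psi y_j(u_j-1)].
\]
The second term is $s^2f_j+O(Ms^2f_j^2)$. For the third, use $|y_j(u_j-1)|\le y_j^2+e^2\omega(u_j-1)$. Convexity of entropy gives $\sfE_\mu\omega(u_j-1)\le C\delta_j$, so this term is $O(Ms^2f_j^2+M\delta_j)$. With \eqref{eq:H} we obtain
\[
\Bigl|\sfE_\sfQ\sum_jf_j\psi(\zeta_j)-s^2\|f\|_2^2\Bigr|\le CM\|f\|_\infty\bigl(h+s^2\|f\|_2^2\bigr).
\]
Apply this to $tf$, divide by $t$, and integrate over $t\in(0,1]$. \qed
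\end{proof}

\begin{proof}[of Lemma~\ref{lem:affine}]
Put $\eta=100\,n^{-1}\sum_j\delta_j$ and $V'=\{j\in V:\delta_j\le\eta\}$. This set misses at most $n/50$ sites of the interval. Let $L=\lfloor n/2\rfloor$. For $1\le t\le L$ there are at least $n/3$ pairs $\{j,j+t\}\subset V'$. Choose one and set $d(t)=g_{j+t}-g_j$. Any other pair gives the same value up to $8\eta$, as one sees by comparing both with a third pair disjoint from them.

If $t+t'\le L$, some $j$ has $j,j+t,j+t+t'\in V'$. Hence $e(t)=d(t)-td(L)/L$ satisfies $|e(t+t')-e(t)-e(t')|\le24\eta$ and $e(L)=0$. For $t\le L/2$ this gives $2|e(t)|\le\max|e|+24\eta$. For $L/2<t<L$ it gives $|e(t)|\le|e(L-t)|+24\eta$. Thus $\max|e|\le72\eta$. Any two sites of $V'$ are joined in $V'$ by at most three jumps of length at most $L$. So $|g-\ell|\le C\eta$ on $V'$, for an affine $\ell$ of slope $d(L)/L$.

Finally, each $j\in V$ forms a quadruple with three sites of $V'$. Indeed, the interval contains at least $n^2/2$ triples with $j+j_4=j_2+j_3$, and at most $3n^2/50+O(n)$ of them are excluded. Hence $|g_j-\ell_j|\le\delta_j+C\eta$. \qed
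\end{proof}

\subsection{Arbitrary boundary conditions}

\begin{proof}[of Theorem~\ref{thm:main}]
Write $z=z_N$. For every $\sigma$-field $\calF$ and $t>0$,
\begin{equation}\label{eq:cost}
\sfP_z\bigl(\sfP(Z_N=z\mid\calF)\le e^{-t}\,\sfP(Z_N=z)\bigr)\le e^{-t}.
\end{equation}
By \eqref{eq:hyp}, $M\ge(1-o(1))\sigma$. It follows that $h_N=o(\sqrt N)$, that $p=\sfP(|\zeta|>M)\to0$, and that $\mu'=\mu(\,\cdot\mid|\zeta|\le M)$ has variance $s^2\sim\sigma^2$. For fixed $\delta>0$ and large $N$ we have $\sfP(|V^c|\ge\delta N)\le2^Np^{\delta N}\le e^{-N}$. So $|V|/N\to1$ in $\sfP_z$-probability.

Given $\calG$, the steps in $V$ are i.i.d.\ with law $\mu'$, conditioned on $Z_V=z-Z_{V^c}$. By \eqref{eq:cost}, it suffices to prove that $R_N^V$ converges to $R$ in the following situation: $V$ is deterministic, $|V|\sim N$, the steps have law $\mu'$, and the condition on $Z_V$ has probability $e^{-h}$ with $M(1+h)=o(B)$. We use Proposition~\ref{prop:laplace} with $\psi(a)=a-\sfE_{\mu'}\zeta$.

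\smallskip\noindent
\emph{Finite-dimensional distributions.} Up to $O(M/B)$, a combination $\sum_i\lambda_iR_N^V(t_i)$ equals $\langle f,\zeta\rangle$, where $f=B^{-1}(1-\Pi_V)\sum_i\lambda_i\one_{[1,Nt_i]}$. Here $\|f\|_\infty=O(1/B)$. Moreover $s^2\|f\|_2^2$ tends to the squared $L^2[0,1]$-distance from $\sum_i\lambda_i\one_{[0,t_i]}$ to the affine functions, which is $\Var\sum_i\lambda_iR(t_i)$. The error in the proposition tends to zero, so the Laplace transforms converge.

\smallskip\noindent
\emph{Tightness.} Aldous' criterion \cite{Al} states that processes with tight marginals are tight in the Skorokhod space if, after any stopping times, their increments over intervals of vanishing length tend to zero in probability. We check it for $X_k=R_N^V(k/N)$, $k\le2N/3$, with the filtration $(\calF_k)$ of the steps.

Let $\tau\le2N/3$ be a stopping time, and let $l\le o(N)$ be $\calF_\tau$-measurable. Put $K_1=V\cap(3N/4,7N/8]$ and $K_2=V\cap(7N/8,N]$. There are $\alpha_1,\alpha_2=O(l/N)$ such that
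\[
f=\one_{V\cap(\tau,\tau+l]}-\alpha_1\one_{K_1}-\alpha_2\one_{K_2}
\]
is orthogonal to the affine sequences. The increments of $X$ over $K_1$ and $K_2$ are tight. Hence $X_{\tau+l}-X_\tau-\langle f,\zeta\rangle/B\to0$ in probability.

Given $\calF_\tau$, apply the proposition on $V\cap(\tau,N]$ to $\lambda f/B$, with $\lambda$ fixed. We have $\|f\|_2^2=o(N)$, and by \eqref{eq:cost} the error tends to zero in probability. So the conditional Laplace transform of $\langle f,\zeta\rangle/B$ tends to $1$ in probability, and the criterion holds. The limit is continuous, so we obtain tightness in $\mathbf C[0,2/3]$. The reflection $j\mapsto N+1-j$ gives tightness in $\mathbf C[1/3,1]$.

\smallskip\noindent
\emph{The large steps.} Let $\ell$ be the affine extension of $\Pi_V\zeta$ to all sites; it is $\calG$-measurable under $\sfP_z$. Since $\Pi[(\zeta-\ell)\one_V]=0$, the increments of $\hat R_N$ are $B^{-1}(1-\Pi)[(\zeta-\ell)\one_{V^c}]$. This completes the proof of the first statement. If $|V|\ge N/2$, then $\|\ell\|_\infty\le CM$. As $\Pi$ is uniformly bounded on $\ell^1$, we get $\|\hat R_N\|_\infty\le CB^{-1}\sum_{j\notin V}|\zeta_j|$.

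Clearly $\|\hat R_N\|_\infty\to0$ implies \eqref{G}. Conversely, under \eqref{G} the pair $(R_N^V,\hat R_N)$ is tight. By the first statement, every limit $(R,\hat R)$ has independent components. Since $R+\hat R$ has the law of $R$, characteristic functions show that $\hat R=0$. \qed
\end{proof}

\subsection{Typical boundary conditions}

Under \eqref{L} alone, all the variance may come from very few steps, too large for Proposition~\ref{prop:laplace}. We treat these by moving them along integer relations, found by the pigeonhole argument of Siegel's lemma.

Fix $\phi\in C_c^\infty(0,1)$ and put
\[
F_j=N\bigl(\phi(\tfrac jN)-\phi(\tfrac{j-1}N)\bigr),\qquad f_j=N(F_{j+1}-F_j),\qquad W=\frac1B\sum_jf_j\zeta_j .
\]
For large $N$ we have $\sum_jF_j=0$ and $\Pi f=0$.

\begin{lemma}\label{lem:sparse}
Fix $A$. Let $d_1,\dots,d_n$ be integers with $|d_i|\le N^A$, and let $U_1,\dots,U_n$ be independent and uniform on $\{1,\dots,N\}$. Let $G$ be a function of $\sum_id_iU_i$ with $|G|\le1$. Then the $k$-th largest of the numbers $c_i=|\sfE\,Gf_{U_i}|$ is at most $C(k^{-1}+N^{-1/2})$, where $C=C(A,\phi)$.
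\end{lemma}

\begin{proof}
Put $r=\lceil2A\rceil+2$. We may assume that $k\ge r$ and that $N$ is large. Let $T$ be a set of $r$ indices. There are at least $N^{r/2}$ integer vectors in $[0,\sqrt N]^T$, and $\sum_Td_im_i$ takes $O(N^{A+1/2})$ values on them. So there is an integer vector $m\ne0$ with $|m_i|\le\sqrt N$ and $\sum_Td_im_i=0$. Relabel so that $T=\{1,\dots,r\}$ and $|m_1|$ is maximal.

Let $b_j$ be proportional to $b(j/N)$, for a fixed bump function $b\in C_c^\infty(0,1)$, with $\sum_jb_j=N$. Define
\[
\Lambda(u)=F_{u_1}b_{u_2}\cdots b_{u_r},\qquad
\Psi=\frac N{m_1}\bigl(\Lambda(U_T+m)-\Lambda(U_T)\bigr).
\]
Then $|\Psi|\le C$, and both terms are supported inside $\{1,\dots,N\}^r$. Translation by $m$ preserves $\sum_id_iu_i$, so $\sfE\,G\Psi=0$. Also $\sfE(\Psi\mid U_i)=0$ for $i\ge2$, and $\sfE(\Psi\mid U_1)=f_{U_1}+O(N^{-1/2})$. If $G=\sum_SG_S$ is the Hoeffding decomposition, it follows that
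\[
\min_{i\in T}c_i\le CN^{-1/2}+C\Bigl(\sum_{S\subseteq T,\,|S|\ge2}\sfE\,G_S^2\Bigr)^{1/2}.
\]
Choose $T$ uniformly among the indices of the $k$ largest $c_i$. A set $S$ with $|S|\ge2$ lies in $T$ with probability at most $(r/k)^2$, and $\sum_S\sfE\,G_S^2\le1$. \qed
\end{proof}

\begin{lemma}\label{lem:mean}
Under \eqref{L} and \eqref{P}, $\sfE(W\mid Z_N)\to0$ in $L^2$.
\end{lemma}

\begin{proof}
By Lindeberg's CLT and convergence of the variance, $W^2$ is uniformly integrable. So it suffices to prove convergence in $L^1$. Put $T=B/\log^2N$, and write $W=W'+W''$, where $W'$ contains the steps with $|\zeta_j|\le T$.

The vector $Z_N$ lies in a coset of $\mathbb Z^2$ and has polynomially bounded variance, so its Shannon entropy $\mathsf H(Z_N)$ is $O(\log N)$. Apply Proposition~\ref{prop:laplace} to $tf$ and to the centred version of $a\one\{|a|\le T\}$, and let $t\to0$. Averaging over $z$ gives
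\[
\sfE\bigl|\sfE(W'\mid Z_N)\bigr|\le CT\,\mathsf H(Z_N)/B\to0 .
\]

Let $p=\sfP(|\zeta|>T)\le N^{-1}\log^4N$; we may assume $p>0$. Take independent variables $a_j\sim\mu(\,\cdot\mid|\zeta|>T)$ and $b_j\sim\mu(\,\cdot\mid|\zeta|\le T)$, and an independent set $J$ containing each site independently with probability $p$. We realise $\zeta_j$ as $a_j$ on $J$ and as $b_j$ elsewhere. Then
\[
Z_N=Z^0+\sum_{j\in J}(a_j-b_j)e_j,\qquad Z^0=\sum_{j=1}^Nb_je_j .
\]
For fixed $J$, the chain rule and independence bound the mutual information:
\[
\mathsf I(Z^0;b_J)\le\sum_{j\in J}\mathsf I(Z^0;b_j\mid b_1,\dots,b_{j-1}).
\]
Its average over $J$ is therefore at most $p\,\mathsf H(Z^0)=o(1)$. By Pinsker's inequality, replacing $Z^0$ by an independent copy costs $o(1)$ in total variation. Next list $J$ in random order as $U_1,\dots,U_n$, and index the attached pairs $(a_i,b_i)$ accordingly. Replacing the $U_i$ by independent uniform sites costs at most $\sfE n^2/N=o(1)$.

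In both models $W''=B^{-1}\sum_ia_if_{U_i}$ is bounded in $L^2$, because $\sum_jf_j=0$. It is thus enough to show that $\sfE\,W''G(Z_N)\to0$ in the new model, uniformly in $|G|\le1$. Condition on $Z^0$, $n$ and all $(a_i,b_i)$. On the event $\max_i|a_i|\le B$, Lemma~\ref{lem:sparse} applies with $d_i=a_i-b_i$. For every $K\ge1$ it bounds the conditional expectation by
\[
\frac1B\sum_i|a_i|c_i\le CK\frac{\max_i|a_i|}B+C\frac{\|a\|_2}B\Bigl(K^{-1/2}+\sqrt{n/N}\Bigr).
\]
Now $\sfE\|a\|_2^2\le B^2$, and $\max_i|a_i|/B\to0$ in probability by \eqref{L}. Let $N\to\infty$ and then $K\to\infty$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:typical}]
\emph{Sufficiency.} Fix $q$. Let $I_1,\dots,I_q$ be the residue classes of sites modulo $q$, and let $W_r$ be the contribution of $I_r$ to $W$. Lemma~\ref{lem:mean}, applied to the sub-array $I_r$, gives $\sfE(W_r\mid Z_{I_r})\to0$ in $L^2$; the two sets of coefficients differ only by $O(1/N)$. Also $W_r$ converges in law to $\xi\sim\mathcal N(0,\|\phi''\|_2^2/q)$, with uniformly integrable squares. Hence $Y_r=\sfE(e^{iW_r}\mid Z_{I_r})$ satisfies
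\[
\limsup_N\Var\,Y_r\le\sfE|e^{i\xi}-1-i\xi|^2\le Cq^{-2}.
\]
The $Y_r$ are independent and bounded by $1$, so
\[
\Var\,\sfE(e^{iW}\mid Z_N)\le\Var\prod_rY_r\le\sum_r\Var\,Y_r .
\]
Since $q$ is arbitrary, the left side tends to zero.

By the invariance principle for Lindeberg arrays, $R_N$ converges to $R$ under $\sfP$. Summation by parts shows that $W+\int\phi'''R_N\to0$ in probability. Let $A_N\in\sigma(Z_N)$ have probability bounded below along a subsequence. Under $\sfP(\,\cdot\mid A_N)$ the processes $R_N$ are tight. Under any limit law, each functional $x\mapsto\int\phi'''x$ has the same distribution as for $R$. These functionals form a linear space. They separate the points of $\{x\in\mathbf C[0,1]:x(0)=x(1)=\int x=0\}$, where all the processes take values. So the limit is the law of $R$.

Consequently $\sfE(G(R_N)\mid Z_N)\to\sfE\,G(R)$ in probability for every bounded continuous $G$. A countable convergence-determining family and a diagonal argument give the sets $\mathcal Z_N$.

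\smallskip\noindent
\emph{Necessity.} Averaging over $Z_N$ shows that $R_N$ converges to $R$ under $\sfP$. Write
\begin{equation}\label{eq:Wo}
W^\circ=\int_0^{1/2}R_N(t)\,dt=\frac1B\sum_jf_j^\circ\zeta_j .
\end{equation}
The coefficients converge uniformly to $(\frac12-t)^+$ minus its affine projection. So $|f_j^\circ|\le1$ for large $N$, and $|f_j^\circ|\ge c$ for a positive fraction of the sites. The variable $W^\circ$ converges, together with its variance, to a non-degenerate Gaussian. Feller's converse to Lindeberg's theorem gives \eqref{L}. \qed
\end{proof}

\section{Monotone potentials}

As an application, we find when \eqref{G} holds for \emph{every} diffusive sequence. Call $\mu$ \emph{monotone} if it is a symmetric law on $\mathbb Z$ which is nonincreasing on $\{0,1,\dots\}$. This covers every even potential, possibly depending on $N$, that increases with the curvature. Put $\calE_N=\sum_j\zeta_j^2$.

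\begin{theorem}\label{thm:monotone}
Let $\mu_N$ be monotone and assume \eqref{P}. Then \eqref{G} holds for every diffusive sequence if and only if
\begin{equation}\label{eq:criterion}
B_N\to\infty\qquad\text{and}\qquad \sfE\,\frac{B_N^2}{\calE_N+1/N}\to1 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:convex}
Let the potentials be even and convex, and assume \eqref{P}. Then \eqref{G} holds for every diffusive sequence if and only if
\[
B_N^2-\log N-\log\log N\to\infty .
\]
\end{corollary}

\begin{remark}\label{rem:convex}\rm
\begin{enumerate}
\item The proof of necessity only uses $W^\circ$. So the criteria are also necessary for the weaker conclusion of \cite[Theorem~2.1]{HV}.
\item The convex potential $\Phi(x)=\alpha|x|\log(1+|x|)$ gives $B^2\sim2N^{1-\alpha}$. The variance condition of \cite{HV} reads $N^2B^2\to\infty$ and holds for $\alpha<3$. The conclusion holds exactly for $\alpha<1$.
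\item For laws that are not monotone we have no explicit necessary and sufficient condition covering all diffusive sequences. Theorem~\ref{thm:llt} gives a sufficient one. We do not know whether \eqref{P} is needed in Theorem~\ref{thm:monotone}.
\end{enumerate}
\end{remark}

\subsection{Local CLT}

In this subsection $\mu$ need not be monotone. Let $\chi$ be its characteristic function, and put $\bar\chi(w)=\max_{w\le u\le\pi}|\chi(u)|$, $\mu_*=\max_a\mu(a)$ and
\[
D_N(K)=B^2\int_{K/B}^\pi w\,\bar\chi(w)^N\,dw+NB^2\mu_*^N .
\]

\begin{theorem}\label{thm:llt}
Assume \eqref{L}, \eqref{P}, $B\to\infty$ and $\lim_{K\to\infty}\limsup_ND_N(K)=0$. Then
\[
NB^2\,\sfP(Z_N=z)=g(\bar z)+o(1)
\]
uniformly on the coset of $\mathbb Z^2$ containing $Z_N$, where $g$ is the centred Gaussian density with covariance $\bigl(\begin{smallmatrix}1&1/2\\1/2&1/3\end{smallmatrix}\bigr)$. Moreover \eqref{G} holds for every diffusive sequence.
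\end{theorem}

Under \eqref{P}, the condition on $D_N$ holds if $\sigma\ge c$ and $|\chi(u)|\le e^{-c\min(1,\sigma^2u^2)}$ on $[-\pi,\pi]$. In particular, the theorem covers every fixed law with span one and finite variance.

Let $n$ be $\lfloor N/2\rfloor$ or $\lceil N/2\rceil$. On $\mathbb T=[-\pi,\pi]\times[-\pi n,\pi n]$ define
\[
\Theta(u,v)=\prod_{j=1}^n|\chi(w_j)|^2,\qquad w_j=u+p_jv,\qquad p_j=\frac{j-\lceil n/2\rceil}n .
\]

\begin{lemma}\label{lem:fourier}
Assume \eqref{P} and $B\to\infty$. For each fixed $K\ge0$, with $c,C$ independent of $K$,
\[
B^2\int_{\mathbb T\cap\{|(u,v)|\ge K/B\}}\Theta\le C\bigl(1+D_N(0)\bigr)^{2/3}\bigl(D_N(cK)+o(1)\bigr)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\|w\|$ be the distance to $2\pi\mathbb Z$. Put $\Xi=\bar\chi^{2n}$ and $I(K)=B^2\int_{K/B}^\pi w\,\Xi(w)\,dw$. Since $\Xi\le2\bar\chi^N+2^{1-N}$, we have $I(K)\le2D_N(K)+o(1)$. As $\Xi$ is nonincreasing,
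\begin{equation}\label{eq:Xi}
\Theta\le\prod_j\Xi(\|w_j\|)^{1/n},\qquad B^2\,\Xi(w)\le3\,I(Bw/2)\,w^{-2}.
\end{equation}

\noindent
\emph{The region $|v|\le1/2$.} Here $\|w_j\|\ge|w_j|/2$. In polar coordinates $w_j=st_j$, with $s\le4$ and $t_j=\cos\alpha+p_j\sin\alpha$. If $|\sin\alpha|\le1/2$, all $|t_j|$ exceed $1/2$. Otherwise the $k$-th smallest $|t_j|$ is at least $(k-1)/(4n)$. In both cases at least half of the $|t_j|$ exceed $2c$, and $\tau(\alpha)=\prod_j|t_j|^{-2/n}\le C\max_j|t_j|^{-2/n}$. Consequently
\[
\int_0^{2\pi}\tau\le C\Bigl(\sum_j\int_0^{2\pi}|t_j|^{-1/2}\Bigr)^{4/n}\le C .
\]
By H\"older's inequality,
\begin{align*}
B^2\int_{K/B}^4\prod_j\Xi(s|t_j|/2)^{1/n}\,s\,ds
&\le\prod_j\bigl(4t_j^{-2}I(K|t_j|/2)\bigr)^{1/n}\\
&\le4\tau(\alpha)\,I(0)^{2/3}I(cK)^{1/3}.
\end{align*}
Integration over $\alpha$ settles this region.

\smallskip\noindent
\emph{Small sets in the region $|v|>1/2$.} Put $\calM=\prod_j\|w_j\|^{-2/n}$. We show that at least $n/3$ of the $\|w_j\|$ exceed $c$, and that
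\begin{equation}\label{eq:M}
\int_{[-\pi,\pi]\times E}\calM\le C(1+|E|)\qquad\text{for }E\subseteq\{1/2<|v|\le\pi n\}.
\end{equation}

Suppose first that $v=\pm\pi n+v'$ with $|v'|\le1/2$. Write $u=u'$ modulo $\pi$, with $|u'|\le\pi/2$. For one parity of $j$ we have $\|w_j\|\ge1$, and for the other $\|w_j\|=|u'+p_jv'|$. In polar coordinates for $(u',v')$ we get $\calM\le C(1+s^{-3/2})\tau(\alpha)$, which has bounded integral.

Otherwise $\theta=v/n$ satisfies $\|2\theta\|\ge1/n$. Put $c_0=1/200$, and let $k\le n/100+1$ be the least integer with $k\|2\theta\|>2c_0$. Then $\|2k\theta\|>2c_0$ and $\|k\theta\|>c_0$. An arc of length $c_0$ contains at most one of $w_j,w_{j+k},w_{j+2k}$, and so at most $2n/5$ of all the $w_j$. This gives the count. When $u$ ranges over an interval of length $c_0/2$, it also shows that $\|w_j\|\ge c_0/4$ outside a fixed set $J$ of at most $2n/5$ indices. If $J$ is empty, $\calM$ is bounded there. If not, the arithmetic--geometric mean inequality gives $\calM\le C|J|^{-1}\sum_{j\in J}\|w_j\|^{-4/5}$. Hence $\int\calM\,du\le C$, and \eqref{eq:M} follows.

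By \eqref{eq:Xi}, $B^2\Theta\le3I(0)^{2/3}I(cK)^{1/3}\calM$ for large $N$. So any set of $v$ of bounded measure makes an acceptable contribution.

\smallskip\noindent
\emph{The remaining frequencies.} Let $\tilde\zeta=\zeta_1-\zeta_2$, $\rho=\sfP(\tilde\zeta\ne0)$, $\lambda=n\rho$ and
\[
\Delta(v)=\sfE\Bigl(\Bigl|\frac1n\sum_je^{ip_jv\tilde\zeta}\Bigr|\Bigm|\tilde\zeta\ne0\Bigr).
\]
By Jensen's inequality and Parseval's identity, $\int_{-\pi n}^{\pi n}\Delta^2\le2\pi$. Moreover
\[
\Theta\le\Bigl(\frac1n\sum_j|\chi(w_j)|^2\Bigr)^n\le e^{-\lambda(1-\Delta(v))}.
\]
Choose $A\ge1$ with $B^2N^{1-A/2}\to0$. The set $E=\{\Delta>1/(2A)\}$ has bounded measure, so only $v\notin E$ remain. If $\lambda\ge A\log N$, they contribute $o(1)$.

If $\lambda<A\log N$, then $e^{\lambda\Delta}\le e+\sqrt N\lambda^2\Delta^2$ outside $E$. So the contribution is at most $CNB^2e^{-\lambda}$. In this case $y=1-\mu_*$ satisfies $y\le\rho=O(N^{-1}\log N)$ and $\rho\ge2y(1-y)$. Hence $e^{-\lambda}\le C\mu_*^N$, and the contribution is at most $CD_N(cK)$. \qed
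\end{proof}

Let $q_n$ be the law of $Z_n$, so that $\|q_n\|_2^2=(4\pi^2n)^{-1}\int_{\mathbb T}\Theta$. The vector $Z_N$ is the sum of $Z_n$ and the image of an independent copy of $Z_{N-n}$ under $(x,y)\mapsto(x,y+nx)$. The lemma with $K=0$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:upper}
NB^2\max_z\sfP(Z_N=z)\le C\bigl(1+D_N(0)\bigr).
\end{equation}

\begin{proof}[of Theorem~\ref{thm:llt}]
The sequence $D_N(0)\le K^2/2+D_N(K)$ is bounded. Let $g_n$ be the centred Gaussian density with the covariance of $Z_n$, restricted to the coset containing $Z_n$. Apply Parseval's identity, with Lindeberg's CLT for $|(u,v)|\le K/B$, Lemma~\ref{lem:fourier} elsewhere, and Poisson summation for $g_n$. This gives
\[
NB^2\|q_n-g_n\|_2^2\to0 .
\]
By the Cauchy--Schwarz inequality, we may replace the laws of both halves of $Z_N$ by their Gaussian versions, at a uniform cost $o(1/(NB^2))$. What remains is a Riemann sum for the convolution of two Gaussian densities. The local limit theorem follows.

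Let $(z_N)$ be diffusive, so that $\sfP(Z_N=z_N)\ge c/(NB^2)$. Now split the sites into odd and even ones. Each of $Z_{\rm odd}$ and $Z_{\rm even}$ is an injective linear image of a copy of some $Z_n$. Let $A$ be an event depending on one class only, with $\sfP(A)\to0$. Let $q_A\le q_n$ be the law of the corresponding copy restricted to $A$. Then
\[
\|q_A\|_2^2\le\|g_n\|_\infty\sfP(A)+\|q_n\|_2\,\|q_n-g_n\|_2=o\bigl(1/(NB^2)\bigr).
\]
Since $\sfP(A,Z_N=z_N)\le\|q_A\|_2\|q_{N-n}\|_2$, we obtain $\sfP_{z_N}(A)\to0$.

Thus, under $\sfP_{z_N}$, the partial sums of each class are $O(B)$ and the largest step is $o(B)$, in probability. With probability tending to one, both classes also have typical boundary conditions in the sense of Theorem~\ref{thm:typical}. Given $Z_{\rm odd}$ and $Z_{\rm even}$ the classes are independent. So their fluctuation processes $R'$ and $R''$ converge to independent copies of $R$. Finally, $R_N-(R'+R'')/\sqrt2\to0$ uniformly, in probability. \qed
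\end{proof}

\subsection{The criterion}

\begin{proof}[of Theorem~\ref{thm:monotone}]
Put $\Upsilon=B^2/(\calE_N+1/N)$, $\gamma(s)=\sfE e^{-s^2\zeta^2}$ and
\[
J_N(K)=B^2\int_{K/B}^\pi s\,\gamma(s)^N\,ds+NB^2\mu(0)^N .
\]
We have $\gamma(s)^N=\sfE e^{-s^2\calE_N}$. Integrating in $s$, separately on $\{\calE_N=0\}$ and $\{\calE_N\ge1\}$, shows that $J_N(K)$ and $\sfE[\Upsilon e^{-K^2\calE_N/B^2}]$ are comparable up to universal constants for $K\le B$. So, if $B\to\infty$, the variables $\Upsilon$ are uniformly integrable if and only if
\begin{equation}\label{eq:J}
\lim_{K\to\infty}\limsup_NJ_N(K)=0 .
\end{equation}

By Raikov's theorem \cite[\S28]{GK}, \eqref{L} is equivalent to $\calE_N/B^2\to1$ in probability. For integer steps, \eqref{L} forces $B\to\infty$. Under \eqref{eq:criterion} we have $\sfE(\Upsilon+\Upsilon^{-1}-2)\to0$, so $\Upsilon\to1$ in probability. Therefore \eqref{eq:criterion} is equivalent to \eqref{L} together with \eqref{eq:J}.

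A monotone law is a mixture of uniform laws on sets $\{-m,\dots,m\}$. We claim that
\begin{equation}\label{eq:dom}
\chi\ge-\tfrac12,\qquad |\chi(w)|\le\gamma(cw)\quad\text{for }0\le w\le\pi .
\end{equation}
It suffices to treat one uniform law with $m\ge1$. Put $x=(2m+1)w$. The Dirichlet kernel is nonnegative for $x\le2\pi$, and $|\chi(w)|\le\min\{\pi/x,\,1-c_1\min(1,x^2)\}$. This gives the first bound. On the other hand,
\[
\gamma(cw)\ge\max\bigl\{1-c^2x^2,\ e^{-1}\min(1,1/(cx))\bigr\}.
\]
For small $c$, the first entry suffices when $x\le\sqrt{c_1}/c$, and the second otherwise. This proves \eqref{eq:dom}, and hence $D_N(K)\le CJ_N(cK)$.

\smallskip\noindent
\emph{Sufficiency} now follows from Theorem~\ref{thm:llt}.

\smallskip\noindent
\emph{Necessity.} Since $\bar Z_N$ is tight, averaging shows that $R_N$ converges to $R$ under $\sfP$. As in Theorem~\ref{thm:typical}, this gives \eqref{L}. To prove \eqref{eq:J} we use the boundary condition $z=0$. With $W^\circ$ from \eqref{eq:Wo}, we claim that for fixed $K\ge1$
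\begin{equation}\label{eq:lower}
NB^2\,\sfE\bigl(e^{-K^2(W^\circ)^2/2};Z_N=0\bigr)\ge cJ_N(2K)-o(1),
\end{equation}
where $c$ does not depend on $K$. By \eqref{G}, $\limsup_N\sfE_0e^{-K^2(W^\circ)^2/2}\le C/K$. Together with \eqref{eq:upper}, the claim gives
\[
J_N(2K)\le\frac CK\bigl(1+J_N(0)\bigr)+o(1).
\]
But $J_N(0)-J_N(2K)=\int_0^{2K}t\,\sfE e^{-t^2\calE_N/B^2}\,dt\le\frac12+o(1)$. For large $K$ we get $\limsup_NJ_N(2K)\le C/K$, which is \eqref{eq:J}.

It remains to prove \eqref{eq:lower}. Its left side is at least $NB^2\mu(0)^N$, so we only need the integral term of $J_N$. Let $\xi_0$ be standard normal, and put
\[
w_j^0=u+jv/N,\qquad w_j=w_j^0+K\xi_0f_j^\circ/B .
\]
The expectation in \eqref{eq:lower} is the average of $\prod_{j\le N}\chi(w_j)$ over $\xi_0$ and over $(u,v)\in\mathbb T'=[-\pi,\pi]\times[-\pi N,\pi N]$. Put $x(w)=1-\chi(w)$ and $\Psi=\sum_jx(w_j)$. For $|\xi_0|\le\log N$ and large $N$,
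\begin{equation}\label{eq:positive}
\prod_j\chi(w_j)\ge\tfrac12e^{-\Psi}-2e^{-(\log N)^2/3}.
\end{equation}
Indeed, \eqref{eq:dom} gives $|\chi|\le e^{-x/3}$, which settles the case $\Psi\ge\log^2N$. In the other case, recall that $\sqrt x$ is even and subadditive, and that $x(w)\le\sigma^2w^2/2$. So $\sum_jx(w_j^0)=O(\log^2N)$, and $x(w_j^0)=O(N^{-1}\log^2N)$ for all but $N/100$ indices. Every $j$ equals $k+l-m$ for three non-exceptional indices, by the count in the proof of Lemma~\ref{lem:affine}. The same bound therefore holds for all $x(w_j^0)$, and so for all $x(w_j)$. Then $\sum_jx(w_j)^2\to0$, which proves \eqref{eq:positive}.

By \eqref{P}, the left side of \eqref{eq:lower} is thus at least $cB^2\int_{\mathbb T'}F-o(1)$, where $F(u,v)=\sfE e^{-\Psi}$ is nonnegative and periodic. Let $\xi$ be an independent standard normal vector in $\mathbb R^2$. Then
\[
\int_0^\pi s\,\sfE\bigl[|\xi|^2F(s\xi)\bigr]\,ds=\frac1{2\pi}\int_{\mathbb R^2}F(y)\,e^{-|y|^2/(2\pi^2)}\,dy\le C\int_{\mathbb T'}F .
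\]
For $(u,v)=s\xi$ with $s\ge K/B$, each $w_j$ is centred Gaussian with variance at most $3s^2$. So $\sfE\chi(w_j)\ge\gamma(2s)$. By Jensen's inequality,
\[
\sfE\bigl[|\xi|^2F(s\xi)\bigr]\ge\exp\bigl\{\sfE\log|\xi|^2-N(1-\gamma(2s))\bigr\}\ge c\,\gamma(2s)^N .
\]
Integrating against $s\,ds$ proves \eqref{eq:lower}. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:convex}]
Both sides of the equivalence imply $B\to\infty$, so we assume it. Monotonicity gives $\mu(0)\ge c/(1+\sigma)$ and $\mu(k)\le C\sigma^2/k^3$ for $k\ge1$. So $\mu(k_0)\le\mu(0)/2$ for some $k_0\le C(1+\sigma)$. By log-concavity, $\mu(k+k_0)\le\mu(k)/2$ for all $k\ge0$. Therefore
\[
\sfE\zeta^4\le Ck_0^4\,\sfP(\zeta\ne0)\le C(\sigma^2+\sigma^4).
\]
This implies \eqref{L}. It also gives $\gamma(s)\le e^{-s^2\sigma^2/2}$ for $s\le c/(1+\sigma)$, and hence $\gamma(s)^N\le e^{-c\min(B^2,N)}$ for larger $s$. So \eqref{eq:J} reduces to $NB^2\mu(0)^N\to0$.

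We have $1-\mu(0)\ge\sigma^4/\sfE\zeta^4\ge c\min(1,\sigma^2)$. If $B^2\ge\log^2N$, both conditions therefore hold. If $B^2<\log^2N$, the bound $\mu(k)\le\mu(0)(\mu(1)/\mu(0))^{|k|}$ gives $1-\mu(0)=\sigma^2+O(\sigma^4)$, so $\mu(0)^N\sim e^{-B^2}$. Finally, when $B\to\infty$, $NB^2e^{-B^2}\to0$ is equivalent to the stated condition. \qed
\end{proof}

\appendix
\section{Sharpness of the hypotheses}\label{sec:sharp}

\emph{The condition $Mh_N=o(B)$.} Take $\mu(-1)=1/2$ and $\mu(0)=\mu(2)=1/4$, so that $M=2$ and $\sigma^2=\sfE\zeta^3=3/2$. Fix $\delta>0$. Let $\sfP'$ be the product measure in which $\zeta_j$ is tilted by $e^{\theta_j\zeta_j}$, with $\theta_j=\beta N^{-1/4}(j/N-1/2)$. The density $d\sfP'/d\sfP$ is a function of $Z_N$, so $\sfP'$ is a mixture of the measures $\sfP_z$.

Under $\sfP'$ the logarithm of this density has mean and variance $O(\beta^2\sqrt N)$, and $Z_N$ takes $O(N^3)$ values. For small $\beta$, the value of $Z_N$ therefore has $h_N\le\delta\sqrt N$ with $\sfP'$-probability tending to one. If \eqref{G} held for all such boundary conditions, $R_N$ would converge to $R$ under $\sfP'$. However, $\sfE'\zeta_j=\sigma^2\theta_j+\frac34\theta_j^2+O(N^{-3/4})$. So $R_N(1/4)$ has bounded variance under $\sfP'$, and its mean tends to
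\[
\frac{3\beta^2}{4\sigma}\int_0^{1/4}\Bigl(\bigl(t-\tfrac12\bigr)^2-\tfrac1{12}\Bigr)dt\ne0 .
\]
This is a contradiction.

\medskip\noindent
\emph{The condition \eqref{P}.} Suppose that $\log\beta_N/\log N\to\infty$. Let $k=k_N\to\infty$ slowly, and put $L=N^3$ and $v_i=L^k+L^{i-1}$ for $1\le i\le k$. Give mass $k^{-2/3}/(2N)$ to each of the points $\pm v_i$, and the remaining mass to $0$. Then $B$ is of order $k^{1/6}L^k$. So \eqref{L} holds, and $B\le\beta_N$ if $k$ grows slowly enough.

Put $A_i=\sum_jj\,(\one\{\zeta_j=v_i\}-\one\{\zeta_j=-v_i\})$. Since $|A_i|<L/2$ and
\[
\sum_jj\zeta_j\equiv\sum_{i=1}^kA_iL^{i-1}\pmod{L^k},
\]
the vector $Z_N$ determines every $A_i$. With probability $1-O(k^{-1/3})$, each $v_i$ occurs at most once among the $|\zeta_j|$, and the $A_i$ then determine the whole configuration. For typical $z$ the measure $\sfP_z$ thus has an atom of mass $1-o(1)$, and \eqref{G} fails.

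\end{document}
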